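\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Relative normal modes from a single almost period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lerman's extension of the Weinstein--Moser
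theorem to singular symplectic quotients, including the lower bound on
the number of periodic orbits. All the orbits in a closed stratum come
from one application of the contraction principle, at a time when the
linearized flow is close to the identity. No analysis of resonances or
of periodic manifolds is needed. We also show that the category in
Lerman's bound is a count of dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the theorem of
Lerman \cite{L} on relative periodic orbits near a relative
equilibrium.

Let a Lie group $G$ act properly on a symplectic manifold $M$ with an
equivariant moment map $\Phi:M\to\fg^*$, and let $h$ be a smooth
invariant function. We write $M_\mu=\Phi\inv(G\cdot\mu)/G$ for the
reduced space at $\mu$ and $h_\mu$ for the reduced Hamiltonian. Here is
the result; its terminology is reviewed after the statement.

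\begin{theorem}\label{main}
Let $m$ be a relative equilibrium of $h$, let $\mu=\Phi(m)$, and let
$\bar m\in M_\mu$ be the image of $m$. Assume that $G\cdot\mu$ is
locally closed and that $d^2(h|_\Sigma)(m)$ is positive definite for
some symplectic slice $\Sigma$ through $m$. Let $B_1,\dots,B_k$ be the
closed strata of the symplectic link of $\bar m$, and put
$N=\Cat(B_1\cup\dots\cup B_k)$.

Then for all small $E>0$ the level $\{h_\mu=h(m)+E\}$ carries at least
$N$ distinct nonconstant periodic orbits. In particular
$\{h=h(m)+E\}\cap\Phi\inv(\mu)$, if it is nonempty near $m$, contains a
relative periodic orbit. Moreover
\begin{equation}\label{formula}
N=\sum_{j=1}^k\bigl(\tfrac12\dim B_j+1\bigr).
\end{equation}
\end{theorem}

Apart from \eqref{formula}, this is \cite[Theorem~1]{L}. As in
\cite[Theorem~3]{L}, nonemptiness is a local condition: it means that
$\bar m$ is not an isolated point of $M_\mu$.

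A trajectory of $h$ is a {\bf relative equilibrium} if its image in
$M/G$ is a point, and a {\bf relative periodic orbit} if its image is
periodic. The {\bf Liusternik--Schnirelman category} $\Cat(X)$ is the
least number of open sets, each contractible in $X$, that cover $X$.

Let $K$ be the isotropy group of $m$; it is compact. A {\bf symplectic
slice} is the submanifold $\Sigma$ provided by the normal form of
Marle, Guillemin and Sternberg (see \cite{BL}). It is identified with a
ball about $0$ in a symplectic representation $V$ of $K$, and
$\Phi|_\Sigma=\mu+\Phi_V$. Here $\Phi_V$ is the quadratic moment map of
$V$, and $\fk^*$ is embedded equivariantly in $\fg^*$. Give $V$ a
compatible invariant Hermitian structure; any two are related by an
equivariant linear symplectomorphism. Let $U$ be the circle of unit
scalars, and set
\[
V_0=\Phi_V\inv(0)/K,\qquad
L=\bigl(\Phi_V\inv(0)\cap\{|v|=1\}\bigr)/K,\qquad \cL=L/U .
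\]
The space $V_0$ is a cone on $L$, and $\cL$ is the {\bf symplectic
link}. The strata $\cS$ of $L$ are the connected components of its
orbit type pieces. They are manifolds, and there are finitely many of
them \cite{SL}. Following \cite{L}, the strata of $\cL$ are the
orbifolds $\cS/U$.

For the trivial group, $\cL$ is a projective space and
Theorem~\ref{main} is Weinstein's theorem \cite{W1}, later reproved and
extended by Moser \cite{Ms}. Lerman and Tokieda \cite{LT} treated
singular reduced spaces when the isotropy group of $\mu$ is a torus.
Ortega \cite{O} counted relative periodic orbits at nearby momenta
under conditions on higher order terms. Ginzburg and Lerman \cite{GL}
removed the assumption on the coadjoint orbit. They use a perturbation
theorem for Reeb flows and obtain one orbit on each level.

The argument of \cite{L} locates periodic manifolds of the linearized
flow and computes their return maps. It then applies Weinstein's
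bifurcation theorem \cite{W2} to each manifold, and adds up the
contributions by Morse--Bott theory on orbifolds.\footnote{Resonances
require more care than they receive there. For the Hamiltonian
$|z_1|^2+2|z_2|^2$ on $\C^2$, the orbit in $\{z_2=0\}$ lies over an
isolated fixed point in $\cL=\C P^1$, but its return map is the
identity. So it is not a weakly nondegenerate periodic manifold,
contrary to \cite[Proposition~9]{L}. Our proof covers this case with no
extra work.} One observation lets us omit all four steps. By
Dirichlet's theorem there is a time $\tau$ at which the linearized flow
is as close to the identity as we like, on all of $V$ at once. In a
rotating frame, the action functional for periods near $\tau$ is then a
small perturbation of a fixed functional which does not depend on
$\tau$. The critical manifold of the latter is the \emph{entire} level
set of the linearized energy and the momentum. This produces one
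function on one compact manifold, whose critical orbits are the normal
modes.

The tools themselves are classical. Finite dimensional reduction of the
action functional goes back to \cite{Ms,W2}, and fixing the energy by a
multiplier to Rabinowitz \cite{R}. Replacing a quasiperiodic motion by
a periodic one through Dirichlet's theorem is the idea behind Lochak's
approach to Nekhoroshev estimates \cite{Lo}. We have not seen it used
to count normal modes.

We finish with Lemma~\ref{pi1}, which says that symplectic links are
simply connected. This is what evaluates $N$, and it is the only place
where we use algebraic geometry.

\section{Proof of Theorem~\ref{main}}

We start from the standard local model of a reduced space
(\cite[Theorem~15]{BL}; see also \cite[\S2]{GL}). It states that the
inclusion of $\Sigma$ in $M$ induces a homeomorphism from a neighborhood
of the vertex of $V_0$ onto a neighborhood of $\bar m$ in $M_\mu$, and
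that this homeomorphism carries the reduced flow of $h|_\Sigma$ to the
flow of $h_\mu$. Also $d(h|_\Sigma)(m)=0$, because the Hamiltonian
vector field $X_h$ is tangent to $G\cdot m$ at $m$, while $T_m\Sigma$
is symplectically orthogonal to $G\cdot m$.

We may therefore work on $V$. From now on we write $\Phi$ for $\Phi_V$
and $h$ for $h|_\Sigma-h(m)$. Then $h=q+O(|v|^3)$ with $q$ a positive
definite invariant quadratic form. The orbits we find will be at
distance $O(\sqrt E)$ from the origin, so we may use an invariant cutoff
to assume that $h$ is defined on $V$ and equals $q$ outside a compact
set. It is enough to prove the following.

\begin{theorem}\label{linear}
Let $\cS$ be a closed stratum of $L$, and let $\dim\cS/U=2n-2$.
\begin{itemize}
\item[(a)] For all small $E>0$ the cone on $\cS$ in $V_0$ contains at
least $n$ distinct nonconstant periodic orbits of energy $E$.
\item[(b)] $\Cat(\cS/U)=n$.
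\end{itemize}
\end{theorem}

Indeed, distinct strata contribute distinct orbits, and the category of
a finite disjoint union is the sum of the categories. If $\bar m$ is
not isolated then $L\ne\emptyset$, and a maximal isotropy group in
$\Phi\inv(0)\smallsetminus\{0\}$ gives a closed stratum, so $N\ge1$.
Finally, a periodic orbit in $M_\mu$ lifts to a relative periodic orbit
in $\Phi\inv(\mu)$.

We take the complex structure on $V$ from the polar decomposition
$X_q=i\Lambda$ of the linear map $X_q$ with respect to the inner
product $d^2h(0)$. Then $K$ acts unitarily, and $\Lambda$ is a positive
Hermitian operator commuting with $K$. Write $\la\cdot,\cdot\ra$ for
the real part of the Hermitian product, and identify $\fk^*$ with $\fk$
by an invariant inner product. Our sign conventions are
\[
X_h=i\nabla h,\qquad q(v)=\tfrac12\la\Lambda v,v\ra,\qquad
\Phi^\xi(v):=\la\Phi(v),\xi\ra=\tfrac12\la-i\xi v,v\ra .
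\]

\subsection*{The structure of a closed stratum}
The next lemma is a form of the description of strata in \cite{SL}.

\begin{lemma}\label{free}
In proving Theorem~\ref{linear} we may assume that $K$ acts freely on
$\Phi\inv(0)\smallsetminus\{0\}$ and that $\cS=L$.
\end{lemma}

\begin{proof}
Let $\cS$ have orbit type $(H)$, and let $K'=N_K(H)/H$ act on the
complex subspace $V'=V^H$. Denote the corresponding moment map and link
by $\Phi'$ and $L'$. For $v\in V'$ the vector $\Phi(v)$ is fixed by
$H$, so it lies in the Lie algebra of $N_K(H)$, and it is orthogonal to
the Lie algebra of $H$. Hence $\Phi'(v)=0$ if and only if $\Phi(v)=0$,
and we get a $U$-equivariant map $L'\to L$.

The preimage of $\cS$ in $L'$ is nonempty and closed, and its points
have isotropy group exactly $H$. It is also open: by the slice theorem,
nearby points of $V'$ have isotropy group $H$ as well, and $\cS$ is
open in its orbit type piece. Now $L'/U$ is connected by
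Lemma~\ref{pi1} below, whose proof is independent of the rest of the
paper. So $L'$ is connected, and the preimage is all of $L'$. In
particular $K'$ acts freely on
$(\Phi')\inv(0)\smallsetminus\{0\}$.

Every orbit in $\cS$ contains a point with isotropy group $H$, and two
such points differ by an element of $N_K(H)$. Thus $L'\to\cS$ is a
homeomorphism. Since $\nabla h$ is tangent to $V'$, the flow of $h$
restricts to the flow of $h|_{V'}$. Replace $(V,K)$ by $(V',K')$.
\end{proof}

We make this assumption from here on. Put
\[
Z=\{q=1\}\cap\Phi\inv(0),
\]
and for $z\in Z$ define $D_z:\R\times\fk\to V$ by
\[
D_z(s,\xi)=s\nabla q(z)+\nabla\Phi^\xi(z)=s\Lambda z-i\xi z .
\]
This map is injective. For if $D_z(s,\xi)=0$, then pairing with $z$
gives $s=0$, and freeness gives $\xi=0$. So $Z$ is a compact manifold
with $T_zZ=\ker D_z^*$, and $n=\dim_\C V-\dim K$.

Let $h_\eps(v)=\eps^{-2}h(\eps v)$, and let $\phi_t$ be its flow.
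Multiplication by $\eps$ takes the trajectories of $h_\eps$ in
$\{h_\eps=1,\ \Phi=0\}$ to those of $h$ in $\{h=\eps^2,\ \Phi=0\}$. As
$\eps\to0$, the function $h_\eps$ tends to $q$ with all derivatives on
compact sets. For $\eps=0$ and $w\in Z$, the derivative at the origin
of
\begin{equation}\label{box}
(s,\xi)\longmapsto e^{\xi}\phi_s(w)
\end{equation}
is the injective map $iD_w$. By compactness of $Z$ we can fix $r>0$
such that:
\begin{itemize}
\item[(i)] if $\eps<r$ and $\operatorname{dist}(w,Z)<r$, then
\eqref{box} is an injective immersion on the ball $|(s,\xi)|<r$;
\item[(ii)] if $|\xi|<r$, then $\int_0^1\Ad(e^{t\xi})\,dt$ is
invertible.
\end{itemize}

\subsection*{The action functional in a rotating frame}
Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $\Lambda$.
By Dirichlet's theorem there is an integer $l\ge1$ for which all the
numbers $l\lambda_j/\lambda_1$ are as close to integers as we please.
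Put $\tau=2\pi l/\lambda_1$. Let $A$ be the operator obtained from
$\tau\Lambda$ by rounding each eigenvalue to the nearest multiple of
$2\pi$. Then $A$ is positive definite, it commutes with $K$ and
$\Lambda$, and
\begin{equation}\label{dirichlet}
\|\tau\Lambda-A\|\ \text{ can be made arbitrarily small.}
\end{equation}
The maps $\rho_t=e^{itA}$ form a unitary action of $S^1=\R/\Z$ which
commutes with $K$ and preserves $q$, $\Phi$ and $Z$.

Consider the Banach spaces
\[
\cX=C^1(S^1,V)\times\R\times\fk\ \subset\
\cY=C^0(S^1,V)\times\R\times\fk .
\]
We regard $z\in V$ as the element $(z,0,0)$, with $z$ a constant loop.
For $(y,s,\xi)\in\cX$ put $x(t)=\rho_ty(t)$, and define
\[
\cF(y,s,\xi)=\int_0^1\Bigl(\tfrac12\la-i\dot x,x\ra
-(\tau+s)\bigl(h_\eps(x)-1\bigr)-\Phi^\xi(x)\Bigr)\,dt .
\]
The group $K\times S^1$ acts on $\cX$ and $\cY$ by the linear
isometries
\[
(g,\theta)\cdot(y,s,\xi)=
\bigl(g\rho_\theta\,y(\cdot+\theta),\,s,\,\Ad(g)\xi\bigr).
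\]
This action preserves $Z$. It replaces $x(t)$ by $gx(t+\theta)$, so it
also preserves $\cF$.

The $L^2$ gradient of $\cF$ is a smooth map $\nabla\cF:\cX\to\cY$.
Since $-i\dot x=\rho_t(-i\dot y+Ay)$, we have
$\nabla\cF=\nabla\cF_0-R$, where
\begin{align*}
\nabla\cF_0(y,s,\xi)&=\Bigl(-i\dot y-s\Lambda y+i\xi y,\ \
1-\textstyle\int q(y),\ \ -\int\Phi(y)\Bigr),\\
R(y,s,\xi)&=\Bigl((\tau\Lambda-A)y
+(\tau+s)\rho_t\inv\nabla(h_\eps-q)(x),\ \
\textstyle\int(h_\eps-q)(x),\ \ 0\Bigr).
\end{align*}
Here $\cF_0$ is given by the formula for $\cF$ with $\tau=0$, $A=0$,
and $q$ in place of $h_\eps$. It depends only on $V$, $K$ and $q$, and
its gradient vanishes on $Z$.

Let $\cN$ be the set of points of $\cX$ within distance $1$ of $Z$. The
operators $\rho_t$ are unitary, and the norm of $\cY$ involves no time
derivative. So the $C^1$ norm of the map $R:\cN\to\cY$ is at most a
constant, independent of $\tau$ and $\eps$, times
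\[
\|\tau\Lambda-A\|+(\tau+1)\,\|h_\eps-q\|_{C^2},
\]
the last norm being taken on a fixed ball. Thus, given $\delta>0$, we
can first choose $\tau$ by \eqref{dirichlet} and then obtain
\begin{equation}\label{small}
\|R\|_{C^1(\cN)}\le\delta\qquad\text{for all sufficiently small }\eps.
\end{equation}

\begin{lemma}\label{reduction}
There are $\delta_0,c>0$, depending only on $V$, $K$ and $q$, with the
following property. If $\|R\|_{C^1(\cN)}\le\delta\le\delta_0$, then
there is a smooth injective $(K\times S^1)$-equivariant map
$u:Z\to\cX$ such that $\|u(z)-z\|\le c\delta$, and such that $u$ sends
critical points of $f=\cF\circ u$ to critical points of $\cF$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $V$, $K$ and $q$. Let $P_z$
be the $L^2$ orthogonal projection of $\cY$ onto $T_zZ$. We shall solve
\begin{equation}\label{eq}
\Psi_z(v):=\nabla\cF(v)+P_z(v-z)=0
\end{equation}
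for $v\in\cX$ near $z$. When $R=0$, the derivative of $\Psi_z$ at $z$
is
\[
Q_z(\eta,\nu)=
\bigl(-i\dot\eta+P_z\bar\eta-D_z\nu,\ -D_z^*\bar\eta\bigr),
\]
where $\bar\eta$ is the mean of the loop $\eta$ and
$\nu\in\R\times\fk$.

The operator $Q_z:\cX\to\cY$ is invertible. On loops of mean zero it is
$-i\,d/dt$, an isomorphism onto the continuous loops of mean zero. It
maps the finite dimensional complement $V\times\R\times\fk$ to itself,
and is injective there: if $Q_z(\eta,\nu)=0$, then $\eta\in T_zZ$ and
$\eta=D_z\nu\perp T_zZ$, so $\eta=0$ and $\nu=0$. As $Z$ is compact,
$\|Q_z\inv\|\le C$ for some constant $C$.

We have $\|\Psi_z(z)\|\le\delta$ and
$d\Psi_z(v)=Q_z+O(\delta+\|v-z\|)$. So for small $\delta$ the map
$v\mapsto v-Q_z\inv\Psi_z(v)$ is a $\frac12$-contraction of the closed
ball of radius $3C\delta$ about $z$ into its interior. Hence \eqref{eq}
has exactly one solution $u(z)$ in this ball. The map $u$ is smooth by
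the implicit function theorem, and equivariant by uniqueness.

Differentiating \eqref{eq} along $\zeta\in T_zZ$ gives
$(Q_z+O(\delta))\,du_z(\zeta)=\zeta+O(\delta)|\zeta|$. Since
$Q_z\zeta=\zeta$, it follows that
\[
du_z(\zeta)=\zeta+O(\delta)|\zeta| .
\]
Thus for small $\delta$ the map $u$ is $C^1$ close to the inclusion of
the compact manifold $Z$, and is therefore injective. Finally, by
\eqref{eq} the vector $\zeta=\nabla\cF(u(z))$ lies in $T_zZ$, and
\[
df_z(\zeta)=\la\zeta,du_z(\zeta)\ra_{L^2}\ge\tfrac12|\zeta|^2 .
\]
So $df_z=0$ forces $\nabla\cF(u(z))=0$.
\end{proof}

Now fix $\delta\le\delta_0$ with $c\delta<\min(r,2\pi/\lambda_1)$. Then
fix $\tau$ as in \eqref{small}, and let $\eps<r$ be small enough for
\eqref{small} to hold.

\begin{lemma}\label{orbits}
Each critical $(K\times S^1)$-orbit of $f$ determines a nonconstant
periodic orbit of the reduced flow of $h_\eps$ in
$\{h_\eps=1\}\subset V_0$. Different critical orbits determine
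different periodic orbits.
\end{lemma}

\begin{proof}
Let $z$ be a critical point, let $u(z)=(y,s,\xi)$, and let $w=x(0)$.
Then $|w-z|<r$, $|(s,\xi)|<r$ and $\tau+s>0$. The equation
$\nabla\cF=0$ reads
\[
\dot x=(\tau+s)X_{h_\eps}(x)+\xi x,\qquad
\textstyle\int h_\eps(x)=1,\qquad\int\Phi(x)=0 .
\]
The flow commutes with $K$, so
\begin{equation}\label{x}
x(t)=e^{t\xi}\phi_{(\tau+s)t}(w).
\end{equation}
Hence $h_\eps(x(t))=h_\eps(w)$ and $\Phi(x(t))=\Ad(e^{t\xi})\Phi(w)$.
Integrating and using (ii), we find that $h_\eps(w)=1$ and $\Phi(w)=0$.
So the loop $x$ projects onto a periodic orbit in $V_0$. This orbit is
not constant, because by (i) the vector $X_{h_\eps}(w)$ is not tangent
to $K\cdot w$.

Next, $x(1)=w$ means that $e^{-\xi}\phi_{-s}(w)=\phi_\tau(w)$. By (i),
the point $w$ therefore determines $(s,\xi)$. By \eqref{x} it then
determines $u(z)$, and so it determines $z$.

Suppose that another critical point $z'$, with loop $x'$, gives the
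same orbit in $V_0$. Then $x'(0)=gx(\theta)$ for some
$(g,\theta)\in K\times S^1$. The loops of the critical points $z'$ and
$(g,\theta)\cdot z$ have the same initial point, so
$z'=(g,\theta)\cdot z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}(a)]
We use two standard facts; see \cite{W3} or \cite[\S2]{O}. First, a
smooth invariant function on a compact manifold with a compact Lie
group action has at least as many critical orbits as the category of
the orbit space. Second, a compact symplectic orbifold of dimension
$2n-2$ has category at least $n$, since the $(n-1)$st power of its
symplectic class is nonzero.

As $A$ is positive definite, radial projection identifies
$Z/(K\times S^1)$ with
\[
\{v\mid\Phi(v)=0,\ \tfrac12\la Av,v\ra=1\}/(K\times S^1).
\]
This is a symplectic quotient of $V$. It is taken at a regular value,
by the argument used for $D_z$ with $A$ in place of $\Lambda$. So it is
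a compact symplectic orbifold of dimension $2n-2$, and $f$ has at least
$n$ critical orbits. Lemma~\ref{orbits} gives $n$ periodic orbits of
energy $E=\eps^2$ for every small $\eps$.
\end{proof}

\subsection*{The category of the symplectic link}
It remains to compute $\Cat(\cL)$. For connected $K$ the next lemma is
a case of results of Li \cite{Li} and of Biswas, Hogadi and
Parameswaran \cite{BHP}. In general it can be deduced from Serre's
theorem on unirational varieties \cite{Se}. We give a direct proof,
which borrows the descent to hyperplanes from the fixed point argument
of Koll\'ar and Szab\'o \cite{KS}.

\begin{lemma}\label{pi1}
For any unitary representation $V$ of a compact Lie group $K$, the
symplectic link $\cL$ is either empty or a connected and simply
connected finite polyhedron.
\end{lemma}

\begin{proof}
Assume $\cL\neq\emptyset$. We have $\cL=\tilde\cL/K$, where
$\tilde\cL\subset\PP(V)$ is the set of complex lines in $\Phi\inv(0)$.
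We use the Kempf--Ness theorem \cite{KN,Sch} in the following form. The
$K$-invariant complex polynomials of a sufficiently divisible degree
define a rational map $p$ from $\PP(V)$ to the irreducible projective
variety $Y=\operatorname{Proj}\C[V]^K$. This map is regular at each
point of $\tilde\cL$ and induces a homeomorphism $\cL\to Y$. In
particular $\cL$ is connected and triangulable.

Paths lift along the orbit map of a compact Lie group action
\cite[Theorem~II.6.2]{Br}. So every loop in $Y$ has the form
$p\circ\gamma$, where $\gamma$ is a path in $\tilde\cL$ from a point
$a$ to $ga$ for some $g\in K$. It suffices to prove the following
claim.

\smallskip
\emph{Let $g$ be a linear automorphism of $\C^{d+1}$, and let
$p:\PP^d\dashrightarrow Y$ be a rational map with $p\circ g=p$ and with
domain of definition $\Omega$. If $\gamma$ is a path in $\Omega$ from
$a$ to $ga$, then the loop $p\circ\gamma$ is contractible in $Y$.}
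\smallskip

We argue by induction on $d$, the case $d=0$ being trivial. Since $Y$
is projective, the complement of $\Omega$ has complex codimension at
least two. Hence the $g$-invariant set $\Omega$ is connected and simply
connected, and it meets every hyperplane. Choose a $g$-invariant
hyperplane $\PP^{d-1}$. The set $\Omega\cap\PP^{d-1}$ is nonempty,
$g$-invariant and Zariski open in $\PP^{d-1}$, so it contains a path
$\gamma'$ from some point $a'$ to $ga'$. By the claim for
$p|_{\PP^{d-1}}$, the loop $p\circ\gamma'$ is contractible. Join $a$ to
$a'$ by a path $\beta$ in $\Omega$. Then $\gamma$ is homotopic in
$\Omega$, with fixed endpoints, to
$\beta\cdot\gamma'\cdot(g\beta)\inv$. Since
$p\circ g\beta=p\circ\beta$, the loop $p\circ\gamma$ is conjugate to
$p\circ\gamma'$, and so it is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}(b)]
By Lemma~\ref{free} we may take $\cS/U=\cL$. This is a compact
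symplectic orbifold of dimension $2n-2$, so $\Cat(\cL)\ge n$. A
connected and simply connected polyhedron of dimension $2n-2$ has
category at most $n$ \cite[\S5]{J}, so Lemma~\ref{pi1} gives
$\Cat(\cL)\le n$. This completes the proof of Theorem~\ref{linear}, and
with it that of Theorem~\ref{main}.
\end{proof}

\end{document}
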